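# A short proof of boundary invertibility for realizations on the bidisk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bickel, Pascoe and Tully-Doyle proved that the canonical realization of a quasi-rational inner function on the bidisk continues through the boundary. We give a one-page proof from the definition of the realization, using one-variable Schwarz reflection and one $L^2$ estimate. The proof does not need quasi-rationality, and it extends to all Schur functions. We also shorten the passage from this theorem to matrix monotonicity, and obtain the McCarthy Champagne conjecture in two variables.

## 1. Introduction

### The realization

Write $\mathbb D$, $\mathbb T$, $\Pi$ for the unit disk, the unit circle and the upper half-plane. Let $\sigma$ be normalized Lebesgue measure and $H^2\subset L^2(\mathbb T^2)$ the Hardy space of the bidisk.

Let $\phi$ be inner on $\mathbb D^2$ and put $\mathcal K=H^2\ominus\phi H^2$. Let $S_1$ be the largest subspace of $\mathcal K$ invariant under multiplication by $z_1$. Then $S_2=\mathcal K\ominus S_1$ is invariant under $z_2$. Put
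$$H_1=S_2\ominus z_2S_2,\qquad H_2=S_1\ominus z_1S_1,\qquad H=H_1\oplus H_2 .$$
Write $g=g_1+g_2$ for the decomposition of $g\in H$. Let $k_z$ be the reproducing kernel of $H$. For $z\in\mathbb C^2$, let $E_z$ act as the scalar $z_j$ on $H_j$.

There is a unique coisometry $U=\begin{bmatrix}A&B\\C&D\end{bmatrix}$ on $\mathbb C\oplus H$ with
$$U^*(1,\;E_z^*k_z)=(\overline{\phi(z)},\;k_z)\qquad(z\in\mathbb D^2),\tag{1}$$
and it satisfies
$$\phi(z)=A+B(1-E_zD)^{-1}E_zC.\tag{2}$$
This is the *concrete realization* of [BPT], where $H_1$ and $H_2$ are called $\mathcal H(K_2^{\min})$ and $\mathcal H(K_1^{\max})$. Realizations of the form (2) are due to Agler [Ag]. This particular one comes from Ball–Sadosky–Vinnikov [BSV] and Bickel–Knese [BK1, BK2]. The facts just quoted are needed to state the theorem, and we reprove them in Section 3.

### Previous results

An inner function is *quasi-rational* with respect to an open set $I\subset\mathbb T$ if it extends continuously to $\mathbb T\times I$ with modulus one there. The main theorem of Bickel, Pascoe and Tully-Doyle is the following.

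> **Theorem** ([BPT, Theorem 3.2]). If $\phi$ is quasi-rational with respect to $I$, then $1-E_\tau D$ is invertible for every $\tau\in\mathbb T\times I$.

Theirs is the only proof I know of. They suggest that $\mathbb T\times I$ can be replaced by any product of open sets, but in that generality they obtain only dense range [BPT, Proposition 3.5 and Remark 3.6].

Their application concerns *Pick functions*, the holomorphic maps $\Pi^2\to\overline\Pi$. A real function $f$ on $\Omega\subset\mathbb R^2$ is *globally matrix monotone* if $f(X)\le f(X')$ whenever $X=(X_1,X_2)$ and $X'=(X_1',X_2')$ are commuting pairs of Hermitian matrices with joint spectra in $\Omega$ and $X_j\le X_j'$.

In two variables, the McCarthy Champagne conjecture says that a Pick function which continues analytically, with real values, across a convex open set $\Omega$ is globally matrix monotone there. Agler, McCarthy and Young [AMY1] proved this for rational functions on rectangles. Theorem 6.1 of [BPT] proves it for Cayley transforms of quasi-rational functions, again on rectangles.

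### What is new

A *Schur function* is a holomorphic map $\phi:\mathbb D^2\to\overline{\mathbb D}$. Call $\tau\in\mathbb T^2$ *regular* for $\phi$ if it has an open neighborhood $N\subset\mathbb T^2$ such that $\phi$ extends continuously to $\mathbb D^2\cup N$ with $|\phi|=1$ on $N$.

**Theorem 1.** *If $\phi$ is inner and $\tau$ is regular, then $1-E_\tau D$ is invertible.*

Taking $N=\mathbb T\times I$ gives the theorem of [BPT]. Taking $N=I_1\times I_2$ gives the extension they suggest.

The proof in [BPT] uses four ingredients:

- the theorem that all functions in $H$ continue analytically in two variables [BK1, Theorem 1.5];
- explicit formulas for $D$ and its action on kernels (their Lemmas 2.3 and 2.4 and Proposition 2.6);
- a unitary restriction map onto a one-variable model space (their Lemma 3.4);
- separate arguments for dense range, for the component $g_1$, and for the component $g_2$.

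The proof in Section 2 needs none of the first three, and it replaces the fourth by one symmetric estimate. The new idea is to estimate on a thin strip around the circle $\mathbb T\times\{\tau_2\}$ instead of on the circle itself. Pointwise bounds are then needed only near $\tau$, where they are elementary.

Sections 3 and 4 give two further results.

**Theorem 2.** *Every Schur function has a realization (2) with $U$ unitary, equal to the one above when $\phi$ is inner, such that for $\tau\in\mathbb T^2$ the operator $1-E_\tau D$ is invertible if and only if $\tau$ is regular.*

**Theorem 3.** *Let $\Omega\subset\mathbb R^2$ be open and star-shaped. If a Pick function $f$ extends continuously to $\Pi^2\cup\Omega$ and is real on $\Omega$, then $f$ is globally matrix monotone on $\Omega$.*

Theorem 3 contains [BPT, Theorem 6.1] and the full two-variable conjecture. Its proof does not use the noncommutative Löwner theorem. We make no claim in three or more variables, where [BPT] has an independent result on perspective functions.

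## 2. Proof of Theorem 1

We first read off three identities from the definitions. Taking the inner product of $(0,g)$ with both sides of (1) gives
$$g=Bg+z_1(Dg)_1+z_2(Dg)_2\qquad(g\in H).\tag{3}$$
Taking norms in (1) gives
$$\|k_{r\zeta}\|^2=\frac{1-|\phi(r\zeta)|^2}{1-r^2}\qquad(\zeta\in\mathbb T^2,\ 0<r<1).\tag{4}$$
Finally, $g_1\perp z_2^ng_1$ for $n\ge1$. So the real $L^1$ function $z_2\mapsto\int|g_1(z_1,z_2)|^2\,d\sigma(z_1)$ has vanishing Fourier coefficients at all nonzero indices, and is constant. The same holds for $g_2$ with the variables exchanged. Thus for every arc $J$,
$$\int_{\mathbb T\times J}|g_1|^2\,d\sigma=\sigma(J)\|g_1\|^2,\qquad \int_{J\times\mathbb T}|g_2|^2\,d\sigma=\sigma(J)\|g_2\|^2.\tag{5}$$

**Step 1: a bound near $\tau$.** Choose $\rho>0$ and a neighborhood $N_0\subset N$ of $\tau$ so small that $e^{i\lambda}\zeta\in\mathbb D^2\cup N$ and $|\phi(e^{i\lambda}\zeta)|\ge\frac12$ whenever $\zeta\in N_0$, $|\lambda|<\rho$ and $\operatorname{Im}\lambda\ge0$.

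Fix $\zeta\in N_0$. The function $\psi(\lambda)=\phi(e^{i\lambda}\zeta)$ has modulus one for real $\lambda$. The reflection $\psi(\lambda)=1/\overline{\psi(\bar\lambda)}$ extends it holomorphically to $|\lambda|<\rho$ with $|\psi|\le2$. Hence $|\psi'(0)|\le2/\rho$. By (4), with $r=e^{-t}$,
$$\|k_{r\zeta}\|^2\le\frac{2|\psi(0)-\psi(it)|}{1-e^{-2t}}\longrightarrow|\psi'(0)|\qquad(t\downarrow0).$$
So with $M=\sqrt{2/\rho}$,
$$\limsup_{r\uparrow1}|g(r\zeta)|\le M\|g\|\qquad(g\in H,\ \zeta\in N_0).\tag{6}$$
In particular, $|g|\le M\|g\|$ almost everywhere on $N_0$.

**Step 2: rewriting the equation.** Let $g\in H$ and $h=(1-E_\tau D)g$, and put $u_j=\bar\tau_jz_j$. Since $(Dg)_j=\bar\tau_j(g_j-h_j)$, identity (3) becomes
$$R:=(1-u_1)g_1+(1-u_2)g_2=Bg-u_1h_1-u_2h_2 .$$
At $z=r\tau$ this reads $(1-r)g(r\tau)=Bg-rh(r\tau)$. Letting $r\uparrow1$ and using (6) gives $|Bg|\le M\|h\|$. Therefore
$$\|R\|\le(M+2)\|h\|.$$

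**Step 3: the strip estimate.** For $0<t<1$, let $J_j(t)$ be the arc of measure $t$ centered at $\tau_j$. We have $|1-u_j|\le\pi t$ when $z_j$ is on this arc, and $|1-u_j|\ge2t$ when it is off the arc. Fix $\delta>0$ so small that
$$(M+2)\sqrt\delta\le\tfrac12\qquad\text{and}\qquad J_1(\delta)\times J_2(\delta)\subset N_0 .$$
Since (5), (6) and the definition of $R$ are symmetric in the two indices, we may assume $\|g_2\|\le\|g_1\|$.

By (5), the $L^2$ norm of $g_1$ on the strip $\mathbb T\times J_2(\delta^3)$ is $\delta^{3/2}\|g_1\|$. Split the strip into two parts.

- The part $J_1(\delta)\times J_2(\delta^3)$ has measure $\delta^4$, and there $|g_1|\le M\|g_1\|$.
- On the rest, the definition of $R$ gives $2\delta|g_1|\le|R|+\pi\delta^3|g_2|$.

The triangle inequality now yields
$$\delta^{3/2}\|g_1\|\le M\delta^2\|g_1\|+\frac{\|R\|+\pi\delta^3\|g_2\|}{2\delta}\le(M+2)\delta^2\|g_1\|+\frac{\|R\|}{2\delta}.$$
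By the choice of $\delta$, the first term on the right is at most half of the left side. Thus $\|g_1\|\le\delta^{-5/2}\|R\|$, and
$$\|g\|\le2(M+2)\,\delta^{-5/2}\,\|(1-E_\tau D)g\|.$$
So $1-E_\tau D$ is injective with closed range.

A vector orthogonal to that range is fixed by $(E_\tau D)^*$. A contraction and its adjoint have the same fixed vectors: if $\|L\|\le1$ and $L^*g=g$, then $\|Lg-g\|^2=\|Lg\|^2-\|g\|^2\le0$. Such a vector therefore lies in $\ker(1-E_\tau D)=\{0\}$. Hence $1-E_\tau D$ is invertible. ∎

*Credit.* The link (4) between kernel norms and the Julia quotient is standard; see [AMY2]. The observation behind (5) appears in [BK1, Theorem 1.6] and [BPT, Lemma 3.4]. Evaluating at $\tau$ to control $Bg$, and splitting an integral into near and far parts, are also done in [BPT].

## 3. The realization of a general Schur function

We now prove Theorem 2, together with the facts quoted in Section 1. The construction is a streamlined form of the scattering construction of [BSV]; see also [BK2].

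Let $\phi$ be a Schur function and put $\Delta=(1-|\phi|^2)^{1/2}$ on $\mathbb T^2$. Let $\mathcal L$ consist of the functions in $L^2(\mathbb T^2;\mathbb C^2)$ whose second coordinate vanishes almost everywhere on $\{\Delta=0\}$. Multiplications by $z_1$ and $z_2$ are commuting unitaries on $\mathcal L$. The elements
$$e=(1,0),\qquad p=(\phi,\Delta)$$
have pointwise length one.

For $\Lambda\subset\mathbb Z^2$, let $L^2_\Lambda$ be the space of scalar $L^2$ functions with Fourier support in $\Lambda$. Put $Q=\{n_1\ge0,\ n_2\ge0\}$ and $Q'=\{n_1<0,\ n_2\ge0\}$. Since $\phi H^2\subset H^2$, the spaces $L^2_{Q^c}e$ and $H^2p$ are orthogonal. Set
$$\mathcal K=\mathcal L\ominus\big(L^2_{Q^c}e\oplus H^2p\big).$$
If $\phi$ is inner, the second coordinate disappears and $\mathcal K=H^2\ominus\phi H^2$. Below, $P_V$ denotes the orthogonal projection onto a subspace $V$.

**The invariant subspaces.** The largest $z_1$-invariant subspace of $\mathcal K$ is
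$$S_1=\{F: z_1^mF\in\mathcal K\text{ for all }m\ge0\}=\mathcal K\cap(L^2_{Q'}p)^\perp .$$
The second equality holds because the sets $Q^c-(m,0)$ lie in $Q^c$, while the sets $Q-(m,0)$ have union $Q\cup Q'$. Hence $S_2=\mathcal K\ominus S_1$ is the closure of $P_{\mathcal K}(L^2_{Q'}p)$.

Any $F\in L^2_{Q'}p$ is orthogonal to $H^2p$, and its first coordinate has Fourier support in $\{n_2\ge0\}$. Therefore
$$P_{\mathcal K}F=F-P_{L^2_{\{n_1<0\}}e}\,F.$$
The last projection commutes with $z_2$, and $L^2_{Q'}p$ is $z_2$-invariant. So $S_2$ is $z_2$-invariant. Define $H_1$, $H_2$, $H$ and $E_z$ as in Section 1.

**The unitary.** We have
$$P_{S_1}+P_{S_2}=P_{\mathcal K}=(1-P_{L^2e})+P_{H^2e}-P_{H^2p}.$$
Apply $\partial_1\partial_2$ to both sides, where $\partial_jY=Y-z_jYz_j^{-1}$ for an operator $Y$ on $\mathcal L$. The maps $\partial_1$ and $\partial_2$ commute. On the left, $\partial_1P_{S_1}=P_{H_2}$ and $\partial_2P_{S_2}=P_{H_1}$. On the right, the first term is annihilated and the other two give $P_{\mathbb Ce}-P_{\mathbb Cp}$. After rearranging,
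$$P_{\mathbb Cp}+P_{H_1}+P_{H_2}=P_{\mathbb Ce}+P_{z_1H_1}+P_{z_2H_2}.$$
The left side is a projection, and projections whose sum is a projection have mutually orthogonal ranges. Thus
$$\mathbb Cp\oplus H_1\oplus H_2=\mathbb Ce\oplus z_1H_1\oplus z_2H_2 .$$
We may therefore define a unitary $U$ on $\mathbb C\oplus H$ by
$$U(a,g)=(b,h)\iff ap+g=be+z_1h_1+z_2h_2.\tag{7}$$

The first coordinate of any $g\in H$ lies in $H^2$. Denote its value at $z\in\mathbb D^2$ by $g(z)=\langle g,k_z\rangle$, with $k_z\in H$. The first coordinate of (7) says
$$a\phi(z)+\langle g,k_z\rangle=b+\langle E_zh,k_z\rangle ,$$
which is (1). Taking $a=0$ gives
$$\langle g,k_z\rangle=B(1-E_zD)^{-1}g\qquad(g\in H),\tag{8}$$
and then taking $a=1$, $g=0$ gives (2).

If $\phi$ is inner, there is no second coordinate, so any operator satisfying (1) satisfies (7). Hence $U$ is the unique operator described in Section 1.

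**Proof of Theorem 2.** Let $\tau$ be regular. Identities (3)–(5) hold as before, with the constant function $Bg$ read as $(Bg)e$, and with $|g|$ on $\mathbb T^2$ read as Euclidean length. Step 1 gives (6) for the first coordinate of $g$. The second coordinate vanishes almost everywhere on $N$, because $\Delta=0$ there. So again $|g|\le M\|g\|$ almost everywhere on $N_0$. Steps 2 and 3 apply unchanged, with evaluation at $r\tau$ referring to first coordinates. Thus $1-E_\tau D$ is invertible.

Conversely, suppose $1-E_\tau D$ is invertible. Then (2) continues $\phi$ holomorphically to a neighborhood of $\tau$, and (8) shows that $\|k_z\|$ is bounded for $z\in\mathbb D^2$ near $\tau$. By (4), $|\phi|=1$ on $\mathbb T^2$ near $\tau$. ∎

## 4. Matrix monotonicity

The following lemma is a form of the order-reversing property of the inverse for indefinite operators (compare [BHSW]). A homotopy replaces the usual hypothesis of equal inertia.

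**Lemma.** *Let $Y$, $P$, $P'$ be bounded self-adjoint operators with $P\le P'$. Suppose $1-sPY$ and $1-sP'Y$ are invertible for all $s\in[0,1]$. Then*
$$(1-PY)^{-1}P\le(1-P'Y)^{-1}P'.$$

*Proof.* Put $W=(P'-P)^{1/2}$ and $G_s=(1-sPY)^{-1}$. Then $YG_s=G_s^*Y$ is self-adjoint, and
$$1-sP'Y=(1-sW^2YG_s)\,G_s^{-1}.$$
So $1-sW^2YG_s$ is invertible. Since $1-ab$ is invertible exactly when $1-ba$ is, the self-adjoint operator $L_s=1-sWYG_sW$ is invertible too.

The bottom of the spectrum of $L_s$ is continuous in $s$, is never $0$, and equals $1$ at $s=0$. Hence $L_1$ is positive. Using $G_1P=PG_1^*$ and $(1-W^2YG_1)W=WL_1$, we get
$$\begin{aligned}(1-P'Y)^{-1}P'-G_1P&=(1-P'Y)^{-1}\big[P'(1-YP)-(1-P'Y)P\big]G_1^*\\&=G_1(1-W^2YG_1)^{-1}W^2G_1^*\\&=G_1WL_1^{-1}WG_1^*\ \ge\ 0.\qquad∎\end{aligned}$$

**Proof of Theorem 3.** After a translation, we may assume that $\Omega$ is star-shaped about $0$. As in [AMY1] and [BPT], we take a Cayley transform of a realization.

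Let $c(w)=(1+iw)/(1-iw)$, which maps $\Pi$ onto $\mathbb D$ and $0$ to $1$. Define a Schur function $\phi$ by
$$\phi(c(w_1),c(w_2))=\frac{f(w)-i}{f(w)+i},$$
and let $U$ be its realization from Theorem 2.

For $x\in\Omega$, put $z=(c(x_1),c(x_2))$ and $Z=1\oplus E_z$. The point $z$ is regular, so $1-E_zD$ is invertible and (2) holds at $z$ by continuity. The Schur complement of $1-E_zD$ in
$$1-ZU=\begin{bmatrix}1-A&-B\\-E_zC&1-E_zD\end{bmatrix}$$
is $1-\phi(z)=2i/(f(x)+i)\neq0$. Hence $1-ZU$ is invertible, and the upper left entry of $2i(1-ZU)^{-1}$ is $f(x)+i$.

Taking $x=0$ shows that $1-U$ is invertible. Since $U$ is unitary,
$$T=i(1+U)(1-U)^{-1}=\begin{bmatrix}a&v^*\\v&Y\end{bmatrix}$$
is bounded and self-adjoint, and $U(T+i)=T-i$. For any $x\in\Omega$ we therefore have
$$(1-ZU)(T+i)=(1-Z)T+i(1+Z)=2i\begin{bmatrix}1&0\\0&(1-iE_x)^{-1}\end{bmatrix}\begin{bmatrix}1&0\\-E_xv&1-E_xY\end{bmatrix}.$$
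The left side is invertible, so $1-E_xY$ is invertible.

Apply this identity to the vector $(1,\eta)$, where $\eta=(1-E_xY)^{-1}E_xv$. It gives $(T+i)(1,\eta)=2i(1-ZU)^{-1}(1,0)$. Comparing first coordinates,
$$f(x)=a+v^*(1-E_xY)^{-1}E_xv\qquad(x\in\Omega).\tag{9}$$

Now let $X$ be a commuting pair of Hermitian $n\times n$ matrices with joint spectrum in $\Omega$. Put
$$E_X=P_{H_1}\otimes X_1+P_{H_2}\otimes X_2,\qquad \mathbf Y=Y\otimes1_n,\qquad\mathbf v=v\otimes1_n .$$
In an orthonormal joint eigenbasis, $E_X$ is the direct sum of the operators $E_x$ over the joint eigenvalues $x$. Each $sx$ with $0\le s\le1$ lies in $\Omega$, so $1-sE_X\mathbf Y$ is invertible for these $s$. By (9),
$$f(X)=a+\mathbf v^*(1-E_X\mathbf Y)^{-1}E_X\mathbf v .$$
If $X'$ is another such pair with $X_j\le X_j'$, then $E_X\le E_{X'}$. The Lemma, applied to $\mathbf Y$, $E_X$ and $E_{X'}$, gives $f(X)\le f(X')$. ∎

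## References

[Ag] J. Agler, *On the representation of certain holomorphic functions defined on a polydisc*, Oper. Theory Adv. Appl. 48, Birkhäuser, 1990, 47–66.

[AMY1] J. Agler, J. E. McCarthy, N. J. Young, *Operator monotone functions and Löwner functions of several variables*, Ann. of Math. 176 (2012), 1783–1826.

[AMY2] J. Agler, J. E. McCarthy, N. J. Young, *A Carathéodory theorem for the bidisk via Hilbert space methods*, Math. Ann. 352 (2012), 581–624.

[BHSW] J. Behrndt, S. Hassi, H. de Snoo, H. Wietsma, *Antitonicity of the inverse for selfadjoint matrices, operators, and relations*, arXiv:1403.5704.

[BK1] K. Bickel, G. Knese, *Inner functions on the bidisk and associated Hilbert spaces*, J. Funct. Anal. 265 (2013), 2753–2790.

[BK2] K. Bickel, G. Knese, *Canonical Agler decompositions and transfer function realizations*, Trans. Amer. Math. Soc. 368 (2016), 6293–6324.

[BPT] K. Bickel, J. E. Pascoe, R. Tully-Doyle, *Analytic continuation of concrete realizations and the McCarthy Champagne conjecture*, Int. Math. Res. Not. 2023, no. 9, 7845–7882. Result numbers refer to arXiv:2009.14188.

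[BSV] J. A. Ball, C. Sadosky, V. Vinnikov, *Scattering systems with several evolutions and multidimensional input/state/output systems*, Integral Equations Operator Theory 52 (2005), 323–393.
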